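\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand\Cb{\mathbb C}
\newcommand\kk{\Bbbk}
\newcommand\Rc{\mathcal R}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}

\begin{document}
\noindent{\LARGE\textbf{Widom constants with a large parameter}}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a Riemann--Hilbert problem on a circle whose $N\times N$ jump is a finite non-resonant sum $\sum A_\chi(z)\chi(z)^n$, where $A_\chi$ and $\chi$ are multivalued analytic functions with a polar set of singularities. We prove that the associated Gelfand--Dickey tau function always has a leading asymptotics: after normalization, $n^{-2}\ln|\tau_n|$ converges in $L^1_{\rm loc}$ on every complex $x$-line, and the zeros of $\tau_n$ have a limiting distribution. The rank is arbitrary, and no symmetry, positivity or knowledge of a spectral curve is assumed. For a jump independent of $n$, this gives the growth of the tau function at large complex times as a renormalized Dirichlet energy. The proof combines an existence theorem for $g$-functions with a lower bound for a tau function in terms of all its Pl\"ucker coordinates.
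\end{abstract}

\section{Introduction}

Many asymptotic questions about integrable equations concern a Riemann--Hilbert problem (RHP) whose jump contains exponentials of a large parameter $n$. Lax and Levermore \cite{LL} found that for the small dispersion KdV equation the logarithm of the tau function is of order $n^2$, with a coefficient given by a variational problem. In the steepest descent method of Deift and Zhou \cite{DZ}, the same information is carried by the $g$-function \cite{DVZ}, which has to be found before the analysis can start.

For self-adjoint problems of rank two, the $g$-function comes from an equilibrium measure on a known contour. Without self-adjointness the contour is itself unknown. The basic results in that case are the theorems of Stahl \cite{St} and Gonchar--Rakhmanov \cite{GR} on non-Hermitian orthogonal polynomials; see \cite{KMM,KR} for the focusing Schr\"odinger equation and \cite{BM} for the relation to algebraic curves. In higher rank one expects, following Nuttall \cite{Nu}, an $N$-sheeted Riemann surface with ordered sheets. The analyses known to us construct the $g$-function for a particular class of jumps; recent examples with matrix weights are \cite{Al,La}. We know of no result which guarantees a leading asymptotics of the tau function for a general jump of arbitrary rank.

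Cafasso, Gavrylenko and Lisovyy \cite{CGL} provide the framework in which such a result can be stated. They identify both the Segal--Wilson and the Jimbo--Miwa--Ueno tau functions with the Widom constant \cite{Wi}
\begin{equation}\label{widom}
\tau[J]=\det\nolimits_{H_+}\left(\Pi_+J^{-1}\Pi_+J\right)
\end{equation}
of the jump $J$. Their expansion of this determinant is adapted to small times, and they single out asymptotics at infinity as a problem to which the identification should be applied.

Our purpose is to establish the leading asymptotics of the tau function along the Gelfand--Dickey flows, in any rank and for a general class of jumps. Let $J_n=\sum A_\chi\chi^n$ be a finite sum whose ingredients continue analytically along all paths avoiding a polar set, for instance a finite one. Let $\tau_n(t)$ be the tau function of $J_n$ at times $nt$. Under a non-resonance condition, Theorem~\ref{main} states that
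\begin{equation}\label{intro}
n^{-2}\ln|\tau_n(t)|\longrightarrow F(t)
\end{equation}
in $L^1_{\rm loc}$ with respect to $x=t_1\in\Cb$, for all values of the other times. Hence the poles of the corresponding solutions have a limiting distribution. This is a complex analogue of the Lax--Levermore limit. The class includes all algebraic symbols, the jumps made of solutions of rational linear systems in \cite{CGL}, and products of non-commuting exponentials $e^{nV_1(z)}\cdots e^{nV_p(z)}$. When $J_n$ does not depend on $n$, Corollary~\ref{energy} expresses $F$ through the Dirichlet energy of the $g$-functions.

The result concerns the leading order only, and $L^1_{\rm loc}(\Cb)$ convergence says nothing about an individual real line. The tau function is in general taken up to a constant factor. No such factor is needed when $J_n$ is independent of $n$, or is analytic and invertible outside the circle.

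The proof does not deform contours. We first solve the RHP in a large disc with a Hermitian boundary condition, which is always possible. Any limit of the solutions on the exponential scale is a family of non-archimedean norms. We show that the determinant of such a family is subharmonic, and the maximum principle then makes the limit unique. This controls a weighted sum of squares of all Pl\"ucker coordinates. The tau function is only one of these coordinates and could be much smaller. An inequality for projections rules this out, on average in $x$.

The paper is arranged as follows. Section~\ref{secset} describes the jumps and states the main theorem. Section~\ref{secnorm} contains the potential theory, and Section~\ref{secrhp} applies it to construct the $g$-functions (Theorem~\ref{gfun}). In Section~\ref{sectau} we prove the lower bound (Theorem~\ref{lower}), deduce \eqref{intro} and treat large times.

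\section{Setting and main theorem}\label{secset}
\subsection{Admissible jumps}

Let $\mathcal C$ be the unit circle and $\mathcal A=\{r_0^{-1}\le|z|\le r_0\}$, where $1<r_0<2$. Fix a closed polar set $S\subset\Cb$ which contains $0$ and does not meet $\mathcal A$. A germ at $z=1$ is called \emph{continuable} if it continues meromorphically along every path in $\Cb\setminus S$. Its monodromy may be infinite.

\begin{defin}
Let $J_n:\mathcal A\to\mathrm{GL}(N,\Cb)$, $n\ge1$, be holomorphic loops whose determinants have no winding. The sequence is admissible if near $z=1$
\begin{equation}
J_n=\sum\nolimits_\chi A_\chi\,\chi^n,\qquad J_n^{-1}=\sum\nolimits_\chi A'_\chi\,\chi^n,
\end{equation}
where the sums are finite and
\begin{itemize}
\item[(a)] the germs $\chi$ and the entries of $A_\chi,A'_\chi$ are continuable and independent of $n$, and no branch of any $\chi$ has zeros or poles in $\Cb\setminus S$;
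\item[(b)] the multiplicative group generated by all branches of all $\chi$ contains no constant of modulus one other than $1$.
\end{itemize}
\end{defin}

The non-resonance condition (b) excludes coefficients such as $1+(-1)^n$, which can interlace two unrelated sequences. After shrinking $\mathcal A$ slightly, the maximum principle gives
\begin{equation}\label{bound}
\|J_n(z)^{\pm1}\|\le e^{Cn},\qquad z\in\mathcal A.
\end{equation}
Here and below $C$ denotes a constant independent of $n$.

The following sequences are admissible, provided their singular points avoid $\mathcal C$.
\begin{itemize}
\item A constant sequence $J_n=J$, where $J$ is algebraic, or $J=\Phi_-^{-1}\Phi_+$ with $\Phi_\pm$ solving linear systems with rational coefficients.
\item Finite products of such loops and of diagonal loops with entries $z^{nm_j}e^{n\varphi_j(z)}$, where $m_j\in\mathbb Z$, $\sum m_j=0$, and $\varphi_j$ are rational with $\varphi_j(1)\in\mathbb R$.
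\item Products $e^{nV_1}\cdots e^{nV_p}$, where each $V_i$ is a matrix polynomial in $z^{-1}$ with no constant term and generically distinct eigenvalues. Here (b) holds because all eigenvalues vanish at $\infty$.
\end{itemize}

\subsection{Tau function}

Write $H=L^2(\mathcal C,\Cb^N)=H_+\oplus H_-$ for the Hardy decomposition and $\Pi_\pm$ for its projections. Put $z=k^N$ and identify $(h_0,\ldots,h_{N-1})^T\in H$ with the scalar function $\sum_a k^ah_a(k^N)$. Then $H_+$ is spanned by $k^j$, $j\ge0$, and multiplication by $k$ is a matrix $\Lambda(z)$ with $\Lambda^N=z$. Set
\[
\xi(t,k)=\sum\nolimits_{j=1}^dt_jk^j,\qquad t\in\Cb^d,\qquad x=t_1 .
\]
The subspace $W=J^{-1}H_+$ is a point of the Segal--Wilson Grassmannian \cite{SW}. A frame of $W$ is an isomorphism $w:H_+\to W$ such that $\Pi_+w-1$ is of trace class. The subspace $e^\xi W$ is given the frame $e^\xi we^{-\xi}$, and
\[
\tau_W(t)=\det\nolimits_{H_+}\left(\Pi_+e^{\xi}we^{-\xi}\right).
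\]
A change of frame multiplies $\tau_W$ by a constant. If $J=\Psi_-^{-1}\Psi_+$ is factorized as in \cite{CGL}, the frame $w=J^{-1}\Pi_+J$ gives exactly the Widom constant $\tau_W(t)=\tau[Je^{-\xi(t,\Lambda)}]$.

We put $W_n=J_n^{-1}H_+$ and $\tau_n(t)=\tau_{W_n}(nt)$. This function does not vanish identically on any $x$-line; see \cite[Prop.~8.6]{SW} or Theorem~\ref{lower} below.

\begin{theo}\label{main}
Let $J_n$ be admissible.
\begin{itemize}
\item[(i)] Normalize $\tau_n$ so that $\ln|\tau_n(x,0,\ldots,0)|$ has mean zero over $|x|<1$. There is a plurisubharmonic function $F$ on $\Cb^d$ such that, for every $(t_2,\ldots,t_d)$,
\[
n^{-2}\ln|\tau_n(x,t_2,\ldots,t_d)|\to F(x,t_2,\ldots,t_d)\quad\text{in }L^1_{\rm loc}(\Cb).
\]
The convergence also holds in $L^1_{\rm loc}(\Cb^d)$.
\item[(ii)] On each $x$-line, $n^{-2}$ times the counting measure of the zeros of $\tau_n$ converges weakly to $\frac1{2\pi}\Delta_xF$.
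\item[(iii)] If $J_n^{\pm1}$ are holomorphic outside $\mathcal C$, including $\infty$, the same conclusions hold for the Widom constants $\tau[J_ne^{-n\xi(t,\Lambda)}]$ without any normalization, and $F(0)=0$.
\end{itemize}
\end{theo}

The proof is completed in Subsection~\ref{subproof}.

\section{Subharmonic families of norms}\label{secnorm}
\subsection{Determinants}

We write valuations and norms on the logarithmic scale. Let $K$ be a field with a function $\deg:K^*\to\mathbb R$ such that $\deg ab=\deg a+\deg b$ and $\deg(a+b)\le\max(\deg a,\deg b)$. A \emph{norm} on $K^m$ is a function $u$, finite except for $u(0)=-\infty$, with
\[
u(av)=\deg a+u(v),\qquad u(v+v')\le\max\left(u(v),u(v')\right).
\]
All our norms differ by a bounded amount from $\deg v:=\max_a\deg v_a$. Define
\[
\delta(u)=\inf\Bigl\{\sum\nolimits_a u(v^{(a)})-\deg\det(v^{(1)},\ldots,v^{(m)})\Bigr\},
\]
where the infimum is over all bases. The next lemma is standard, cf.\ \cite{BE}.

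\begin{lemma}\label{alg}
(i) Let $e_a$ be the standard basis and $q_a=\inf u(e_a+Ke_1+\cdots+Ke_{a-1})$. Then $\delta(u)=\sum_aq_a$.
(ii) If $u\le u'$ and $\delta(u)=\delta(u')$, then $u=u'$.
\end{lemma}
\begin{proof}
(i) Triangular bases give $\delta(u)\le\sum q_a$. Conversely, in any basis choose the vector $v$ minimizing $u(v)-\deg v_m$. Subtracting multiples of $v$ removes the last coordinates of the other vectors without increasing their norms. Induction on $m$ finishes the argument.

(ii) Expand $v=\sum c_av^{(a)}$ in a basis, and choose $a$ with $u'(v)\le\deg c_a+u'(v^{(a)})$. Use the basis with $v^{(a)}$ replaced by $v$ to bound $\delta(u)$, and take the infimum over the original bases. This gives $\delta(u)\le\delta(u')+u(v)-u'(v)$.
\end{proof}

Suppose that the valuation is trivial, $\deg=0$. The level sets $\{u\le s\}$ are then subspaces, of dimension $\#\{j:g_j\le s\}$ for certain numbers $g_1\ge\cdots\ge g_m$, the \emph{weights} of $u$. In this case $\delta(u)=\sum g_j$, and $\delta$ is additive on passing to a subspace and the quotient by it.

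\subsection{Trivial valuation}

We use three facts about subharmonic functions in a plane domain. In (P1) and (P2) all functions are locally bounded.
\begin{itemize}
\item[(P1)] If $a\ge b$, then $\Delta a\ge\Delta b$ on the set $\{a=b\}$ (de la Vall\'ee Poussin, Grishin; see \cite{Fu}).
\item[(P2)] If $a=b$ on the set $\{c>c'\}$, then $\Delta a=\Delta b$ on this set \cite{BT}.
\item[(P3)] If finitely many subharmonic functions have subharmonic pairwise minima, then the minimum of all of them is subharmonic (Eremenko, Fuglede and Sodin \cite{EFS}; see \cite[Theorem 8]{Er}).
\end{itemize}
Suppose that $\sigma$ and all $\sigma-\gamma_j$ are subharmonic, where $\gamma_j\ge0$ and the sets $\{\gamma_j>0\}$ are disjoint. Applying (P3) to the functions $2\sigma-\gamma_j$, we find that
\begin{equation}\label{two}
2\sigma-\sum\nolimits_j\gamma_j\quad\text{is subharmonic}.
\end{equation}
By monotone convergence this extends to countable families with locally bounded sum.

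\begin{lemma}\label{triv}
Let $V$ be an $m$-dimensional space over a countable, trivially valued field $\kk$. Let $u(\,\cdot\,;z)$ be norms on $V$ such that the functions $u(v;\,\cdot\,)$, $v\neq0$, are subharmonic and locally uniformly bounded. Then all the sums $\sigma_i=g_1+\cdots+g_i$ are subharmonic. In particular, so is $\delta(u)=\sigma_m$.
\end{lemma}
\begin{proof}
We use induction on $m$, for all countable fields at once. The case $m=1$ is clear. For a subspace $E\ne0$ put $a_E=\max_{v\in E}u(v)$. This is the maximum over any basis of $E$, so it is subharmonic.

\emph{Step 1: the gaps.} Extend scalars to $\kk'=\kk(s_1,s_2,\ldots)$ by extending the level subspaces. The norm of $v\in V\otimes\kk'$ is $a_E$, where $E$ is the least subspace with $v\in E\otimes\kk'$. Thus the hypotheses persist.

Fix $1\le i<m$ and $E$. Take $v$ generic in $E\otimes\kk'$, and let $M$ be spanned by $v$ and $i-1$ vectors whose coordinates are new indeterminates. For every $z$, the space $M/v$ is transversal to all level subspaces of $(V\otimes\kk')/v$. Its weights are therefore the $i-1$ largest among those left after deleting $a_E$ from $g_1,\ldots,g_m$. Hence
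\[
\delta(u|_M)=\sigma_{i-1}+\min(g_i,a_E),
\]
and this function is subharmonic by induction. Taking $E=V$, we see that $\sigma_i$ is subharmonic for $i<m$. Taking $E$ of codimension $i$, we see that
\begin{equation}\label{gap}
\sigma_i-\gamma_E\ \text{ is subharmonic},\qquad\text{where }\gamma_E:=(g_i-a_E)^+.
\end{equation}
The function $\gamma_E$ equals $g_i-g_{i+1}$ where $E$ is a level subspace, and vanishes elsewhere. So subspaces which are incomparable under inclusion have disjoint sets $\{\gamma_E>0\}$. Summing over proper nonzero subspaces, we have
\begin{equation}\label{sums}
u(v)=g_1-\sum_{E\ni v}\gamma_E,\qquad\delta(u)=mg_1-\sum_E(\dim E)\,\gamma_E .
\end{equation}

\emph{Step 2: active subspaces.} Work in a small disc. Choose a finite measure $\mu$ with respect to which all $\Delta\sigma_i$, $i<m$, and all $\Delta\gamma_E$ are absolutely continuous, and write $\Delta\gamma_E=d_E\,\mu$. Call $E$ \emph{active} at $z$ if $d_E(z)\ne0$. We claim that at $\mu$-almost every point there are no three pairwise incomparable active subspaces $E_1,E_2,E_3$.

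Indeed, if $\gamma_{E_1}(z)>0$, then $E_2$ and $E_3$ are inactive by (P2). So all three gaps vanish at $z$, and all three densities are positive by (P1). For positive rationals $c_j$, apply \eqref{two} to the functions $c_j\gamma_{E_j}$, with $\sigma$ the potential of the measure $\max_j(c_jd_{E_j})^+\mu$. It gives
\[
\sum\nolimits_jc_jd_{E_j}\le2\max\nolimits_j(c_jd_{E_j})^+\qquad\mu\text{-a.e.}
\]
Taking $c_j$ close to $1/d_{E_j}(z)$ yields a contradiction.

\emph{Step 3: conclusion.} At most two subspaces of each codimension $i$ are active. By \eqref{gap}, the sum of $d_E^+\mu$ over this codimension is therefore at most $2\Delta\sigma_i$. Since $\sum\gamma_E$ is bounded, testing against a cutoff function shows that $\sum d_E^-\mu$ is locally finite as well. We may thus apply $\Delta$ to \eqref{sums} term by term.

By Step 2 and Dilworth's theorem, the subspaces active at $z$ form two chains. Any two flags have a common adapted basis $v^{(1)},\ldots,v^{(m)}$, and each active $E$ contains exactly $\dim E$ of its vectors. By \eqref{sums}, the density of $\Delta\delta(u)$ at $z$ equals that of $\sum_a\Delta u(v^{(a)})$, which is nonnegative. There are only countably many bases, so $\Delta\delta(u)\ge0$.

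It remains to check that $\delta(u)$ agrees everywhere with its subharmonic representative. We have
\[
\delta(u)=\Bigl(2\sigma_{m-1}-\sum\nolimits_{\dim E=1}\gamma_E\Bigr)-\sigma_{m-2}.
\]
By \eqref{two}, this is a difference of bounded subharmonic functions. It is therefore the limit of its means over small discs at every point.
\end{proof}

\subsection{Exponential sums}

Let $G$ be a countable torsion-free multiplicative group of zero-free holomorphic functions on a disc $U$. Let $\Rc=\kk[G]$ be its group ring and $K$ the field of fractions. Each point $z\in U$ defines a valuation of $K$ by
\[
\deg_z\sum a_\chi[\chi]=\max\{\ln|\chi(z)|:a_\chi\ne0\}.
\]

\begin{theo}\label{key}
For $z\in U$, let $u(\,\cdot\,;z)$ be a norm on $K^N$ with respect to $\deg_z$. Suppose that $|u(v;z)-\deg_zv|\le C$, and that $u(v;\,\cdot\,)$ is subharmonic for all nonzero $v\in\Rc^N$. Then $\delta(u)$ is subharmonic.
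\end{theo}
\begin{proof}
After clearing denominators, $\delta(u)$ is an infimum over bases in $\Rc^N$, so it is upper semicontinuous. It is the decreasing limit of the corresponding functions for finitely generated subgroups of $G$. We may therefore assume that $G\cong\mathbb Z^s$.

Let $Q_L=[-L,L]^s\subset G$, and let $\Rc_L\subset\Rc$ be its $\kk$-span. Regard $u$ as a norm on the finite-dimensional $\kk$-space $\Rc_L^N$. Its determinant $\delta_L$ is subharmonic by Lemma~\ref{triv}. It suffices to show that $\delta_L/|Q_L|\to\delta(u)$ pointwise and boundedly.

Fix $z$. The norm $\deg_z$ on $\Rc_L$ has determinant $\sum_{\chi\in Q_L}\ln|\chi(z)|$, which is zero because $Q_L$ is symmetric. Hence $|\delta_L|\le CN|Q_L|$. Filter $\Rc_L^N$ by the coordinate flag. Then $\delta_L=\sum_a\delta(u_a)$, where $u_a$ is the quotient norm on the $a$-th copy of $\Rc_L$. With $q_a$ as in Lemma~\ref{alg},
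\[
\deg_zp+q_a\le u_a(p)\le\deg_zp+C .
\]
The first inequality gives $\delta_L\ge|Q_L|\,\delta(u)$.

Given $\varepsilon>0$, choose $v\in\Rc e_1+\cdots+\Rc e_a$ with $v_a\ne0$ and $u(v)\le\deg_zv_a+q_a+\varepsilon$. Let its entries lie in $\Rc_c$. Then $u_a\le\deg_z+q_a+\varepsilon$ on the subspace $v_a\Rc_{L-c}\subset\Rc_L$, whose codimension is $o(|Q_L|)$. Compare $u_a$ with $\deg_z$ on this subspace and on the quotient by it. We get $\delta(u_a)\le(q_a+\varepsilon+o(1))|Q_L|$, as required.
\end{proof}

\begin{rmk}
Lemma~\ref{triv} is a potential-theoretic counterpart of Cartan's second main theorem, and it follows the approach to value distribution of Eremenko and Sodin surveyed in \cite{Er}. Multiplying by a large box of monomials is an idea from Steinmetz's treatment of moving targets \cite{Stz}. Spaces of norms are Euclidean buildings, whose relevance to higher rank WKB problems was put forward in \cite{KNPS}.
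\end{rmk}

\section{Riemann--Hilbert problem in a disc}\label{secrhp}
\subsection{Notation and a priori bounds}

In this subsection only \eqref{bound} is assumed. Fix $R\ge2$ and a smooth real function $f$ on $|k|=R$. Let $\eta$ be holomorphic in $|k|<R$, with $\re\eta=f$ on the boundary. Denote by $k_1,\ldots,k_N$ the roots of $k^N=z$, and put
\[
e^*(k)=(1,k,\ldots,k^{N-1}),\qquad e(k)=N^{-1}(1,k^{-1},\ldots,k^{1-N})^T .
\]
Then $e^*(k_i)e(k_j)=\delta_{ij}$. Let $B_n(z)$ be the matrix with rows $e^{n\eta(k_j)}e^*(k_j)$.

\medskip\noindent\emph{Riemann--Hilbert problem.} Find holomorphic invertible matrices $Z_n^+$ in $|z|\le r_0$ and $Z_n^-$ in $1\le|z|<R^N$, smooth up to the boundary, such that
\begin{equation}\label{rhp}
Z_n^-=Z_n^+J_n\ \text{ on the overlap},\qquad U_n:=Z_n^-B_n^{-1}\ \text{ is unitary on }|z|=R^N .
\end{equation}
The ordering of the roots is immaterial here.

This problem is always solvable. Take a Birkhoff factorization $J_n^{-1}=Y_-z^DY_+$, and set $Z_n^+=AY_+$ and $Z_n^-=Az^{-D}Y_-^{-1}$. The boundary condition prescribes a smooth positive value of $A^*A$. Spectral factorization \cite[Ch.~8]{PS} provides such an $A$, holomorphic and invertible in the disc and smooth up to its boundary.

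\begin{lemma}\label{apriori}
The matrices $Z_n^\pm$ and their inverses are bounded by $e^{Cn}$, and
\begin{equation}\label{barrier}
\ln\|U_n^{\pm1}\|\le Cn\ln(R/|k|),\qquad1\le|k|\le R .
\end{equation}
The constant $C$ is uniform for uniformly bounded $f$.
\end{lemma}
\begin{proof}
Let $M$ be the maximum of $\ln\|Z_n^+\|$; it is attained on $|z|=r_0$. The subharmonic function $\ln\|Z_n^-\|$ is at most $M+Cn$ on $|z|=1$, and at most $Cn$ on $|z|=R^N$. Hence it is at most $\theta M+Cn$ on $|z|=r_0$, with a fixed $\theta<1$. This gives $M\le\theta M+C'n$, so $M=O(n)$. The inverses are treated in the same way. Finally, $\ln\|U_n^{\pm1}\|$ is subharmonic and vanishes on the outer circle, which gives \eqref{barrier}.
\end{proof}

\subsection{Existence of the $g$-functions}

Now let $J_n$ be admissible. For a disc $U\subset\Cb\setminus S$, let $\kk$ be the field generated over $\mathbb Q$ by all branches on $U$ of $z^{1/N}$ and of the entries of $A_\chi,A_\chi'$. Let $G$ be generated by all branches on $U$ of the germs $\chi$. Both are countable, and $G$ is torsion-free by (b).

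For $a=\sum a_\chi[\chi]\in\Rc=\kk[G]$ put $a_n=\sum a_\chi\chi^n$. By (b), distinct elements of $G$ have different moduli almost everywhere, so one term of $a_n$ dominates at almost every point. By compactness of subharmonic functions,
\begin{equation}\label{scalar}
n^{-1}\ln|a_n|\to\deg_za\quad\text{in }L^1_{\rm loc}(U),\qquad a\ne0 .
\end{equation}
Poles of the coefficients are cleared locally by a factor independent of $n$. In particular, the sequence $a_n$ determines $a$. Over a disc in $\mathcal A$, the sequence $J_n$ therefore defines an element $J\in\mathrm{GL}(N,\Rc)$.

\begin{theo}\label{gfun}
Let $U\subset\Cb\setminus S$ be a disc in the domain of $Z_n^\pm$. For every nonzero $v\in\Rc^N$, the limits
\[
u^\pm(v;z)=\lim n^{-1}\ln\|Z_n^\pm v_n\|,\qquad\lambda^\pm(z)=\lim n^{-1}\ln|\det Z_n^\pm|
\]
exist in $L^1_{\rm loc}(U)$. The functions $u^\pm$ form a family of norms as in Theorem~\ref{key}, and $\delta(u^\pm)=\lambda^\pm$ is harmonic.
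\end{theo}
\begin{proof}
By Lemma~\ref{apriori}, \eqref{scalar} and a diagonal argument, every subsequence has a further subsequence along which all these limits exist. The limits $u^\pm(v)$ are subharmonic and the limits $\lambda^\pm$ are harmonic. The norm axioms and the bound $|u^\pm(v)-\deg_zv|\le C$ hold almost everywhere. Averaging over small discs shows that they hold everywhere. In the same way, Hadamard's inequality gives
\begin{equation}\label{had}
\delta(u^\pm)\ge\lambda^\pm .
\end{equation}
On the overlap we have $u^-(v)=u^+(Jv)$ and $\lambda^-=\lambda^++\deg_z\det J$.

Let $(u,\lambda)$ and $(u',\lambda')$ be two such limits. The differences $\lambda^\pm-\lambda'^\pm$ glue to a harmonic function in $|z|<R^N$. It vanishes on the boundary by \eqref{barrier}, so $\lambda=\lambda'$.

The family $\hat u=\max(u,u')$ also satisfies the hypotheses of Theorem~\ref{key}. The determinants $\delta(\hat u^\pm)$ have the same jump as $\lambda^\pm$. Hence $\delta(\hat u^\pm)-\lambda^\pm$ is a single-valued bounded subharmonic function on $\{|z|<R^N\}\setminus S$. It extends subharmonically across the polar set $S$.

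The vectors $e(k_j)$ form a basis of $\kk^N$. Using this basis and \eqref{barrier}, we get $\delta(\hat u^-)-\lambda^-\le C\ln(R/|k|)$. The maximum principle now gives $\delta(\hat u)\le\lambda$. Together with \eqref{had}, this shows that $\delta(u)=\delta(\hat u)=\delta(u')=\lambda$. By Lemma~\ref{alg}(ii), $u=\hat u=u'$.
\end{proof}

\subsection{Boundary flux}

For $1\le|k|\le R$ introduce a column of $U_n$ and the matching row of $U_n^{-1}$,
\[
c(k)=e^{-n\eta(k)}Z_n^-(k^N)\,e(k),\qquad a(k)=e^{n\eta(k)}e^*(k)\,Z_n^-(k^N)^{-1}.
\]
Put $p_n=n^{-1}\ln\|c\|$ and $p_n^*=n^{-1}\ln\|a\|$. These functions are subharmonic, and their absolute values are at most $C\ln(R/|k|)$. Write $\partial_\nu=|k|\,\partial/\partial|k|$. We have $ac=1$ identically and $a=c^*$ on $|k|=R$. Therefore, on this circle,
\begin{equation}\label{rho}
\rho_n:=\partial_\nu p_n=-\partial_\nu p_n^*,\qquad|\rho_n|\le C .
\end{equation}
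Theorem~\ref{gfun} shows that $p_n$ converges in $L^1$. Such convergence controls normal derivatives from one side only.

\begin{lemma}\label{oneside}
Let $v_n$ be subharmonic in a fixed one-sided neighborhood of a point $k^0$ of the circle $|k|=R$, and smooth up to the circle. If $|v_n|\le C\ln(R/|k|)$ and $v_n^+\to0$ in $L^1$, then $\liminf\partial_\nu v_n(k^0)\ge0$.
\end{lemma}
\begin{proof}
By the sub-mean inequality and the bound near the circle, $v_n^+\to0$ uniformly on a smaller neighborhood. There $v_n\le o(1)\,\omega$, where $\omega$ is the harmonic measure of the part of the boundary lying off the circle. Both sides vanish at $k^0$, and the claim follows.
\end{proof}

\section{Asymptotics of the tau function}\label{sectau}
\subsection{Pl\"ucker norms}

Let $\pi_{\mathsf Y}$ be the Pl\"ucker coordinates of a framed subspace $W=J^{-1}H_+$, indexed by partitions. Define
\[
\|W\|_R^2=\sum\nolimits_{\mathsf Y}|\pi_{\mathsf Y}|^2R^{-2|\mathsf Y|},\qquad\Phi_n(t,R)=n^{-2}\ln\|e^{n\xi}W_n\|_R .
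\]
The function $\Phi_n$ is plurisubharmonic in $t$. Since the tau function is the coordinate $\pi_\emptyset$, it decreases to $n^{-2}\ln|\tau_n(t)|$ as $R\to\infty$.

The elements of $W$ with finitely many positive Fourier modes continue to $|k|>1$. Let $W_R$ be their closure in $L^2(|k|=R)$. In the orthonormal basis $\epsilon_j=(k/R)^j$, this is the rescaled point of \cite{SW}, with Pl\"ucker coordinates $\pi_{\mathsf Y}R^{-|\mathsf Y|}$. Thus $\|W\|_R$ is the ordinary Pl\"ucker norm $\|W_R\|=\det(w^*w)^{1/2}$, for a corresponding frame $w$ of $W_R$.

Let $P$ be the orthogonal projection onto $W_R$, and $P_0$ the one onto the span of $\epsilon_j$, $j\ge0$. Their difference is of trace class and has trace zero. Let $\mathsf S\epsilon_j=\epsilon_{j+1}$ and $\mathsf N\epsilon_j=j\epsilon_j$. With $\|\cdot\|_2$ the Hilbert--Schmidt norm, put
\[
E=\Tr\mathsf N(P_0-P),\qquad V=\|(1-P)\mathsf NP\|_2^2,\qquad\kappa=\|(1-P)\mathsf SP\|_2^2 .
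\]
For a holomorphic family of frames with $\partial w=Aw-wA$, differentiation of the determinant gives
\begin{equation}\label{wick}
\partial\ln\det(w^*w)=\Tr A(P-P_0),\qquad\partial\bar\partial\ln\det(w^*w)=\|(1-P)AP\|_2^2 .
\end{equation}
These are Wick's formulas for the mean and variance in a free fermion state. In particular, $E$ and $V$ are the mean and variance of $|\mathsf Y|$ for the weights $|\pi_{\mathsf Y}|^2R^{-2|\mathsf Y|}$. For $W=e^{n\xi}W_n$ we obtain
\begin{equation}\label{ders}
R\partial_R\Phi_n=-n^{-2}E,\qquad R\partial_RE=-2V,\qquad\Delta_x\Phi_n=2R^2\kappa .
\end{equation}

\subsection{Variation formula}

Fix $R\ge2$. For $f$ and $\eta$ as in Section~\ref{secrhp}, put $\Phi_n[f]=n^{-2}\ln\|e^{n\eta}(W_n)_R\|$. Then $\Phi_n(t,R)=\Phi_n[\re\xi]$.

\begin{lemma}\label{diff}
For every smooth real function $\beta$ on the circle $k=Re^{i\theta}$,
\[
\frac d{ds}\Phi_n[f+s\beta]\Big|_{s=0}=\frac1{2\pi}\int_0^{2\pi}\beta\Bigl(\rho_n+\frac{N-1}{2n}\Bigr)d\theta .
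\]
Consequently, under \eqref{bound} alone, $\Phi_n(t,R)$ is locally Lipschitz in $t$, uniformly in $n$.
\end{lemma}
\begin{proof}
By \eqref{wick}, the derivative is $n^{-1}\Tr\beta(P-P_0)$, where $P$ projects onto $e^{n\eta}(W_n)_R$. By the construction of $Z_n^-$, this subspace consists of the functions $a(k)h(k^N)$, with $h$ in the $\Cb^N$-valued Hardy space of the disc. The rows $a(k_j)$ are orthonormal on the circle. Hence $P-P_0$ has the smooth kernel
\[
\frac{N\,a(k)a(k')^*}{1-(k/k')^N}-\frac1{1-k/k'}
\]
with respect to $d\theta'/2\pi$. Its value on the diagonal is $-k(\partial_ka)a^*+\frac{N-1}2=n\rho_n+\frac{N-1}2$.
\end{proof}

\begin{lemma}\label{conv}
If $J_n$ is admissible, then $\Phi_n(t,R)-\Phi_n(0,R)$ converges locally uniformly in $t$.
\end{lemma}
\begin{proof}
Every smooth real function on the circle is a finite signed sum of smooth functions $\beta\ge0$ supported in arcs of angle less than $2\pi/N$. It suffices to show that $I_n=\Phi_n[f+\beta]-\Phi_n[f]$ converges for every such $\beta$ and every $f$.

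Mark by a superscript $s$ the objects attached to $f+s\beta$. Let $h(k)$ be the harmonic extension of $\beta$ to $|k|<R$. Let $\hat h(z)$ be the harmonic extension of $\sum_j\beta(k_j)=\max_j\beta(k_j)$ to $|z|<R^N$. Fix $0<\varepsilon<1$.

The matrix $Z_n^{s+\varepsilon}(Z_n^s)^{-1}$ has no jump. By \eqref{rhp} and the maximum principle, its norm is at most $e^{n\varepsilon\hat h}$. Inserting $1=\sum_je(k_j)e^*(k_j)$, we write it as a sum of $N$ rank one matrices with norms
\[
\exp n\bigl(p_n^{s+\varepsilon}+p_n^{*,s}+\varepsilon h\bigr)(k_j).
\]
Take a point $k^0$ of the circle with $\beta(k^0)>0$, and let $k_1=k$ be close to $k^0$. The other roots are close to points where $\beta=0$. So the terms with $j\ne1$ are at most $e^{n\varepsilon\hat h}$, on a neighborhood of $k^0$ independent of $n$. The first term is then at most $Ne^{n\varepsilon\hat h}$, that is,
\[
p_n^{s+\varepsilon}+p_n^{*,s}\le\varepsilon b+n^{-1}\ln N,\qquad b(k):=\hat h(k^N)-h(k).
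\]
The function $b$ is harmonic, smooth up to the circle, and vanishes on the circle near $k^0$.

By Theorem~\ref{gfun}, $p_n^{s+\varepsilon}-p_{n'}^{s+\varepsilon}\to0$ in $L^1$ as $n,n'\to\infty$. Lemma~\ref{oneside} therefore applies to $p_n^{s+\varepsilon}+p_{n'}^{*,s}-\varepsilon b$. With \eqref{rho} it gives
\[
\liminf_{n,n'\to\infty}\bigl(\rho_n^{s+\varepsilon}-\rho_{n'}^{s}\bigr)(k^0)\ge-C\varepsilon,
\]
where $C$ depends only on $\beta$. Multiply by $\beta$, and integrate over the circle and over $0\le s\le1$. Since $\rho_n^s$ is bounded, the shift of $s$ by $\varepsilon$ changes the integral by $O(\varepsilon)$. Fatou's lemma and Lemma~\ref{diff} yield $\liminf(I_n-I_{n'})\ge-C\varepsilon$. Letting $\varepsilon\to0$ and exchanging $n$ and $n'$, we see that $I_n$ is a Cauchy sequence.
\end{proof}

\subsection{Lower bound}

It remains to exchange the limits $n\to\infty$ and $R\to\infty$. In this subsection we again assume only \eqref{bound}. The times $t$ range over a compact set, $W=e^{n\xi}W_n$, and $R\ge2$. All constants are independent of $n$, $t$ and $R$.

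\begin{lemma}\label{band}
There is an integer $1\le m\le Cn$ such that, for all $j>m$,
\begin{equation}\label{tails}
\|(1-P)\epsilon_j\|\le R^{m-j},\qquad\|P\epsilon_{-j}\|\le R^{m-j}.
\end{equation}
\end{lemma}
\begin{proof}
Work on the unit circle. The loop $J=J_ne^{-n\xi}$ satisfies \eqref{bound}, and $X=J^{-1}\Pi_+J$ is a projection onto $W$. Let $\Pi_>$ and $\Pi_<$ project onto the Fourier modes $j>m$ and $j<-m$. Cauchy's estimates give $m\le Cn$ such that
\[
\|(1-X)\Pi_>\|\le\tfrac12,\qquad\|\Pi_<X\|\le\tfrac12 .
\]
For $j>m$, the vector $X(\Pi_>X\Pi_>)^{-1}k^j\in W$ equals $k^j+r$, where $r$ has only modes $\le m$ and $\|r\|\le1$. Restricting it to $|k|=R$ and dividing by $R^j$ gives the first bound.

For $h\in W$ we have $\|\Pi_<h\|\le\frac12\|h\|$. If $h$ has finitely many positive modes, it follows that $\|\Pi_<h\|\le\|(1-\Pi_<)h\|\le R^m\|h\|_{L^2(|k|=R)}$. So the coefficient of $\epsilon_{-j}$ in $h$ is at most $R^{m-j}\|h\|_{L^2(|k|=R)}$, which is the second bound.
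\end{proof}

\begin{lemma}\label{proj}
The bounds \eqref{tails} imply that $E\le Cm^2$ and
\begin{equation}\label{EV}
E\le C\left(V+m^2\kappa+R^{-2}\right),
\end{equation}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
The first claim follows from $E=\sum_j|j|\,|(P-P_0)_{jj}|$. It implies \eqref{EV} when $\kappa>1$, so assume $\kappa\le1$.

Put $P_1=\mathsf SP\mathsf S^*$ and $Q=P-P_1$. Summation by parts and $\Tr(P-P_0)=0$ give
\[
\sum Q_{jj}=1,\qquad\sum jQ_{jj}=0,\qquad\sum j^2Q_{jj}=2E .
\]
Let $A$ be $\mathsf N$ with its eigenvalues truncated to $[-2m,2m]$. By \eqref{tails}, $|Q_{jj}|\le R^{1-|j|}$ for $|j|>2m$. Hence
\begin{equation}\label{mom}
\Tr QA=O(R^{-2}),\qquad\Tr QA^2=2E+O(R^{-2}).
\end{equation}
Comparing matrix elements, we also find
\begin{equation}\label{comm}
\|[P,A]\|_2,\ \|[P_1,A]\|_2\le\sqrt{2V},\qquad\|[P_1,A^2]\|_2\le4m\sqrt{2V}.
\end{equation}

The trace of $P-P_1$ equals $\dim(\operatorname{im}P\cap\ker P_1)-\dim(\ker P\cap\operatorname{im}P_1)$, see \cite{ASS}. So there is a unit vector $\psi\in\operatorname{im}P\cap\ker P_1$. The operator $Q'=Q-\psi\psi^*$ is the difference of the projections $P-\psi\psi^*$ and $P_1$. Since $\|Q\|_2^2=\Tr Q+2\kappa$, we have $\|Q'\|_2^2=2\kappa$.

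The diagonal blocks of $Q'$ with respect to $P_1$ are, up to sign, those of $Q'^2$. Thus for any bounded $B$,
\begin{equation}\label{Qp}
|\Tr Q'B|\le2\kappa\|B\|+\sqrt{2\kappa}\,\|[P_1,B]\|_2 .
\end{equation}
By \eqref{mom}--\eqref{Qp} and $\kappa\le1$,
\[
\langle\psi,A\psi\rangle^2\le C(R^{-2}+m^2\kappa+V).
\]
The variance of $A$ in the state $\psi$ is
\[
\tfrac12\|[\psi\psi^*,A]\|_2^2\le\|[Q,A]\|_2^2+\|[Q',A]\|_2^2\le C(V+m^2\kappa).
\]
These two estimates bound $\langle\psi,A^2\psi\rangle$ by the right side of \eqref{EV}. By \eqref{comm} and \eqref{Qp}, the same holds for $|\Tr Q'A^2|$. Now \eqref{mom} gives \eqref{EV}.
\end{proof}

\begin{theo}\label{lower}
Suppose that the loops $J_n$ satisfy \eqref{bound}. Let $B$ be a disc in the $x$-plane, and let $(t_2,\ldots,t_d)$ range over a compact set. Then, for all $n$ and all $R\ge4$,
\[
0\le\int_B\Bigl(\Phi_n(t,R)-n^{-2}\ln|\tau_n(t)|\Bigr)d^2x\le\frac C{\ln R}.
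\]
\end{theo}
\begin{proof}
Denote the average over $x\in B$ by $\langle\,\cdot\,\rangle$, and put
\[
y(R)=n^{-2}\langle E\rangle,\qquad L(R)=\langle\Phi_n(t,2)-\Phi_n(t,R)\rangle=\int_2^Ry(s)\frac{ds}s .
\]
By \eqref{ders}, $y\ge0$ is non-increasing. By Lemmas~\ref{band} and \ref{proj}, $y(2)\le C$.

We have $\Phi_n(t,R)\le\Phi_n(t,2)$, and the latter function has bounded oscillation on the doubled disc $2B$ by Lemma~\ref{diff}. Jensen's formula therefore gives
\[
\langle\Delta_x\Phi_n(t,R)\rangle\le C\Bigl(\sup_{2B}\Phi_n(t,R)-\langle\Phi_n(t,R)\rangle\Bigr)\le C(1+L(R)).
\]
Divide \eqref{EV} by $n^2$, average over $B$ and use \eqref{ders}. The result is
\begin{equation}\label{ode}
y(R)\le-CRy'(R)+CR^{-2}(1+L(R)).
\end{equation}
Integration against $dR/R$ yields $L(R)\le C+C\int_2^RL(s)s^{-3}ds$. By Gronwall's lemma, $L\le C$. Since $y$ is monotone, $y(R)\le C/\ln(R/2)$. Integrating \eqref{ode} once more, from $R$ to $\infty$, we get
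\[
L(\infty)-L(R)\le Cy(R)+CR^{-2}\le C/\ln R .
\]
By monotone convergence, the left side is the average to be estimated.
\end{proof}

\begin{rmk}
Theorem~\ref{lower} is a quantitative form of the fact that the $x$-flow never stays inside the zero set of a tau function \cite[Prop.~8.6]{SW}. For polynomial tau functions, a different relation between the zeros in $x$ and the Pl\"ucker coordinates is given by the exact formulas of Karp and Purbhoo \cite{KP}.
\end{rmk}

\subsection{Proof of Theorem~\ref{main}}\label{subproof}

Normalize $\tau_n$ as in (i). By Theorem~\ref{lower} and Lemma~\ref{diff}, the numbers $\Phi_n(0,R)$ are bounded for each $R$. Take any subsequence along which they converge for all integers $R\ge4$. By Lemma~\ref{conv}, $\Phi_n(t,R)$ then converges locally uniformly to a plurisubharmonic function $\Phi(t,R)$, which decreases in $R$. Put
\[
F(t)=\lim_{R\to\infty}\Phi(t,R).
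\]
Theorem~\ref{lower} shows that $F$ is locally integrable on each $x$-line, and that $n^{-2}\ln|\tau_n|\to F$ in $L^1_{\rm loc}$ there, along the subsequence. The estimates are locally uniform in the other times, so convergence holds in $L^1_{\rm loc}(\Cb^d)$ too.

By Lemma~\ref{conv}, the functions $F$ obtained from two subsequences differ by a constant. The normalization forces this constant to vanish. This proves (i), and (ii) follows by applying $\Delta_x$.

In case (iii), the frame $w=J_n^{-1}\Pi_+J_n$ has $\Pi_+w=1$ and $\|\Pi_-w\|\le e^{Cn}$. After rescaling to radius $R$, the $j$-th singular value of its lower block is at most $e^{Cn}R^{-j}$. Therefore
\[
0\le\Phi_n(0,R)\le\frac1{2n^2}\sum_{j\ge1}\ln\left(1+e^{2Cn}R^{-2j}\right)\le\frac{C'}{\ln R}+o(1).
\]
The preceding argument applies without normalization, and the constant is now fixed by $F(0)=0$. \hfill$\square$

\subsection{Application to large times}

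Let $J_n=J$ be a fixed loop with continuable entries. Then $G$ is trivial, and all the arguments above allow $n\to\infty$ through real values. Take $f=\re\xi$. The norms of Theorem~\ref{gfun} are now taken over a trivially valued field. Their weights $g_1\ge\cdots\ge g_N$ are single-valued functions in $|z|<R^N$, which depend on $t$ and $R$.

\begin{cor}\label{energy}
Let $W=J^{-1}H_+$, with any frame. Then $n^{-2}\ln|\tau_W(nt)|\to F(t)$ as in Theorem~\ref{main}, and $F(st)=s^2F(t)$ for $s>0$. For $t_1\ne0$,
\begin{equation}\label{dir}
F(t)=\frac1{4\pi}\lim_{R\to\infty}\Bigl(\sum_{j=1}^N\int_{|z|<R^N}|\nabla g_j|^2\,d^2z-\pi\sum_{j=1}^dj|t_j|^2R^{2j}\Bigr).
\end{equation}
Moreover, the number of zeros of $\tau_W(x,0,\ldots,0)$ with $|x|<r$ and $\theta_1<\arg x<\theta_2$, divided by $r^2$, has a limit as $r\to\infty$ for all $\theta_1,\theta_2$ outside a countable set.
\end{cor}
\begin{proof}
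Here $\Phi_n(0,R)\to0$, so no normalization is needed. Replacing $f$ by $sf$ amounts to replacing $n$ by $sn$. This gives the homogeneity of $F$, and the statement on zeros then follows from Theorem~\ref{main}(ii). It remains to prove \eqref{dir}.

By Lemma~\ref{triv}, the sums $\sigma_i$ are bounded and subharmonic, so they extend across $S$ and have no mass there. By Theorem~\ref{gfun}, $\sigma_N$ is harmonic. Let $E'\subset\kk^N$ have codimension $i$. On the set $\{\gamma_{E'}>0\}$ we have $\sigma_i+\delta(u|_{E'})=\sigma_N$, and both terms on the left are subharmonic. By (P2), $\Delta\sigma_i=0$ on this set. Therefore
\begin{equation}\label{nuttall}
\Delta\sigma_i\ \text{ is carried by }\{g_i=g_{i+1}\}.
\end{equation}
It follows that $\sum_jg_j\Delta g_j=\sum_{i<N}(g_i-g_{i+1})\Delta\sigma_i=0$, so that
\begin{equation}\label{green}
\Delta\sum\nolimits_jg_j^2=2\sum\nolimits_j|\nabla g_j|^2 .
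\end{equation}

Since $t_1\ne0$, almost every boundary point lies outside $S$ and has distinct values $f(k_j)$. Near such a point the numbers $u^-(e(k_j))$ are distinct, so they are the weights. They are subharmonic and have a harmonic sum, so each is harmonic. Thus $p=\lim p_n$ is harmonic there and vanishes on the circle.

Lemma~\ref{oneside}, applied to $p_n-p$, gives $\liminf\rho_n(k_j)\ge\partial_\nu p(k_j)$. On the other hand, $\sum_j\rho_n(k_j)$ is the normal derivative of the harmonic function $n^{-1}\ln|\det U_n|$. This function vanishes on the circle and converges to $\sum_jp(k_j)$, so its normal derivative converges as well. Hence $\rho_n\to\partial_\nu p$ almost everywhere. Integrating Lemma~\ref{diff} along $sf$, $0\le s\le1$, and using homogeneity, we obtain
\[
\Phi(t,R)=\frac1{4\pi}\int_0^{2\pi}f\,\partial_\nu p\,d\theta .
\]

Now integrate \eqref{green} over the disc. By \eqref{barrier}, the radial difference quotients of the weights at the boundary are bounded, so dominated convergence applies to the boundary term. This gives
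\[
\sum_j\int_{|z|<R^N}|\nabla g_j|^2\,d^2z=\int_0^{2\pi}f\,\partial_\nu(p+\re\xi)\,d\theta=4\pi\Phi(t,R)+\pi\sum_jj|t_j|^2R^{2j}.
\]
Letting $R\to\infty$ proves \eqref{dir}.
\end{proof}

\begin{rmk}
Property \eqref{nuttall} is the one expected of the real parts of an abelian integral on the ordered sheets of a Nuttall surface \cite{Nu}. Here it is a consequence of the RHP, and no surface has to be constructed beforehand.
\end{rmk}

\end{document}
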